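\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{The retraction law for a dewetting thin film}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long time behavior of a semi-infinite liquid film governed by
\[
h_t=-\big((h^3+\lambda h^2)h_{xxx}\big)_x .
\]
The film meets the substrate with slope $\theta>0$ at a moving contact line $x=s(t)$, and $\lambda>0$ measures the Navier slip. As the contact line recedes, the liquid collects in a growing rim.

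We prove that every weak solution retracts according to
\[
s(t)\sim\frac{\theta^3}{3}\,\frac{t}{\log t}\qquad\text{as } t\to\infty .
\]
Outside a vanishing fraction of times, the rescaled rim converges to a parabola whose contact angle is $2^{-1/3}\theta$. This is the classical dewetting law, which has so far rested on experiments, simulations and matched asymptotics. The results hold for every fixed $\lambda$, with no assumption on the size of the initial data or on the number of humps. We also construct global weak solutions for all such data.
\end{abstract}

\maketitle

\section{Introduction}

We consider the free boundary problem
\begin{gather}
h_t=-\big((h^3+\lambda h^2)h_{xxx}\big)_x\quad\text{for } x>s(t),
\qquad h\to1\quad\text{as } x\to\infty, \label{evolve}\\
h=0,\qquad h_x=\theta,\qquad (h^3+\lambda h^2)h_{xxx}=0
\qquad\text{at } x=s(t). \label{bc}
\end{gather}
It is the lubrication model for a viscous film of unit thickness on a solid that the liquid wets only partially. The solid is dry to the left of the contact line $s(t)$. The constant $\theta>0$ is the equilibrium contact angle, and $\lambda>0$ is proportional to the slip length. See \cite{Bonn,GBQ} for the physical background.

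Such a film lowers its energy by uncovering the solid. The dry region grows, and the displaced liquid piles up in a rim that travels with the contact line. This process is called \emph{dewetting}.

\subsection*{Background and goals.}
Redon, Brochard-Wyart and Rondelez \cite{RBR} observed that dry patches grow at a nearly constant speed, proportional to $\theta^3$ and insensitive to the film thickness. Matched asymptotic descriptions were developed by Flitton and King \cite{FK}, by M\"unch, Wagner and Witelski \cite{MWW}, and by Snoeijer and Eggers \cite{SE}.

At leading order the formal argument runs as follows. Suppose the rim is a single parabola of area $s$, with width $W$ of order $\sqrt s$ and apparent contact angle $\phi$. The Cox--Voinov relation \cite{Cox,Vo}, applied at its two edges, gives
\[
\theta^3-\phi^3\approx3\dot s\log W,\qquad \phi^3\approx3\dot s\log W .
\]
Hence one expects
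\begin{equation}\label{prediction}
\phi=2^{-1/3}\theta,\qquad s(t)\sim\frac{\theta^3t}{3\log t}.
\end{equation}

To our knowledge no proof of (\ref{prediction}) has been given, even up to constant factors. The closest rigorous results concern a \emph{spreading} droplet with zero contact angle. Giacomelli and Otto \cite{GO} found its logarithmically corrected spreading rate up to constants. Delgadino and Mellet \cite{DM} proved one inequality in Tanner's law in the limit of small slip, and obtained equality under additional hypotheses on the solutions. For traveling waves, the Cox--Voinov relation was established by Giacomelli, Gnann and Otto \cite{GGO} and, for nonzero angle, by Gnann and Wisse \cite{GW}. The rigorous matching to a bulk solution is left open in \cite{GW}. For nonzero angle one also has well-posedness near a wedge \cite{Kn} and, for linear mobility, relaxation to equilibrium \cite{Es,MMT}. Several small slip regimes are described formally in \cite{KV}.

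Our goal is to answer two questions for general solutions of (\ref{evolve}--\ref{bc}).
\begin{enumerate}
\item How far does the contact line travel in time $t$?
\item Where does the displaced liquid go, and what shape does it take?
\end{enumerate}
There is no comparison principle, and the rim grows without bound. So the assumptions of the formal argument have to be proved. In particular one must exclude a rim that breaks into several large humps, or that pushes liquid far ahead of itself.

\subsection*{A sketch of definitions and results.}
A weak solution is required to satisfy the equation in distributions, the contact angle condition at almost every time, and the energy inequality. Such solutions exist globally, by Proposition~\ref{existence}. Our results about them are these.
\begin{itemize}
\item Theorem~\ref{speed}. The contact line obeys (\ref{prediction}). Asymptotically, the fraction $2^{-2/3}$ of the released energy is dissipated where the profile slopes downward.
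\item Theorem~\ref{shape}. The displaced liquid stays next to the contact line. At most times it forms a single parabola of area $s(t)$ and contact angle $2^{-1/3}\theta$.
\end{itemize}

The proof starts from the logarithmic entropy, an endpoint member of the families in \cite{BBD,BP}. We use it in the form given by Delgadino and Mellet \cite{DM}, who related its production to the cube of the apparent angle. To this we add two tools.

The first is a Liapunov functional that is essentially $\int\log(h^2/\Psi)\,dx$, where $\Psi$ is the mass to the left of $x$. It forces the rear of the rim to be a single wedge. The second is a way of following the front of the rim at each height $a$, through the extreme points of $x-\Psi/a$. It works however many humps there are. Together these tools give sharp lower bounds on the dissipation at the rear and at the front. The two bounds exhaust the available energy, so both are equalities. This last step is in the spirit of Sandier and Serfaty \cite{SS}.

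\subsection*{Terminology.}
The constants $\lambda,\theta>0$ are fixed, and $\phi=2^{-1/3}\theta$. The initial profile $h_0$ is continuous and nonnegative on $\R$, with
\[
\inf\{x:h_0(x)>0\}=0,\qquad h_0-1\in H^1(0,\infty).
\]
Positive constants $c,C$ depend only on $\lambda,\theta,h_0$, unless we say otherwise. We write $f\sim g$ when $f/g\to1$. Integrands containing $1/h$ or $h_{xxx}$ are taken to be zero where $h=0$.

\section{Speed of the contact line}

\subsection{Definition of the energy, and of weak solutions}
Extend $h$ by zero to the dry region. The energy, relative to the undisturbed film, and its rate of dissipation are
\[
\E=\frac12\int h_x^2\,dx-\frac12\theta^2s,
\qquad
D=\int(h^3+\lambda h^2)h_{xxx}^2\,dx .
\]
A sufficiently regular solution satisfies $d\E/dt=-D$. We write $D(A)$ for the part of the dissipation integral over a set $A$.

\begin{definition}
A function $h\ge0$ on $\R$ is an \emph{admissible profile}, with contact line $s$, if $h=0$ on $(-\infty,s]$ and
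\[
h\in C^1[s,\infty)\cap H^3_{\rm loc}(\{h>0\}),\quad h_x(s)=\theta,\quad h-1\in H^1(s,\infty),\quad D<\infty .
\]
\end{definition}

\begin{definition}
Let $h\ge0$ be continuous on $\R\times[0,\infty)$ with $h(\cdot,0)=h_0$, and put $s(t)=\inf\{x:h(x,t)>0\}$. Call $h$ a \emph{weak solution} if
\begin{itemize}
\item[(i)] $h-h_0$ is bounded in $H^1(\R)$ on bounded time intervals, and $h(\cdot,t)$ is admissible for almost every $t$;
\item[(ii)] $h_t+J_x=0$ in distributions on $\R\times(0,\infty)$, where $J=(h^3+\lambda h^2)h_{xxx}$;
\item[(iii)] $\E(t)+\int_0^tD\,dt'\le\E(0)$ for every $t$.
\end{itemize}
\end{definition}

This class contains the global classical solutions that have the decay in (i) and satisfy the energy identity. It also allows the film to touch the substrate to the right of $s(t)$, with zero slope. So we never need to decide whether the film stays positive.

\begin{proposition}\label{existence}
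For each initial profile $h_0$ there exists a weak solution.
\end{proposition}

Weak solutions with nonzero contact angle were constructed in other settings in \cite{Ot,BGK,Me,CG}. We need a version for a semi-infinite film, and give the proof in Section~\ref{proof_existence}.

\subsection{The retraction law}

\begin{theorem}\label{speed}
Every weak solution satisfies, as $T\to\infty$,
\[
s(T)\sim\frac{\theta^3\,T}{3\log T}.
\]
Moreover
\[
\int_0^TD\,dt\sim\frac12\theta^2s(T)
\qquad\text{and}\qquad
\int_0^TD(\{h_x<0\})\,dt\sim\frac12\phi^2s(T).
\]
\end{theorem}

We prove the theorem in Section~\ref{proof_speed}.

The equation is invariant when $x,t,h$ and $\lambda$ are multiplied by a common factor. The leading term is therefore independent of the film thickness, as well as of the slip length and the initial profile. In physical units, the mean speed is $\theta^3/(9\log T)$ times the ratio of surface tension to viscosity.

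\section{Shape of the rim}

The parabola with unit area and contact angle $\phi$ is
\[
\Pi(\xi)=\phi\,\xi\,\big(1-\xi\sqrt{\phi/6}\,\big)_+\,,\qquad \xi\ge0 .
\]

\begin{theorem}\label{shape}
Let $h$ be a weak solution.

(a) For each $\rho>1$ we have $\int_{s(t)}^{\rho s(t)}h(x,t)\,dx\sim\rho\, s(t)$ as $t\to\infty$.

(b) For each $\e,\xi_0>0$, the set of times $t\in[0,T]$ at which
\[
\sup_{0\le\xi\le\xi_0}\left|\frac{h\big(s(t)+\xi\sqrt{s(t)},\,t\big)}{\sqrt{s(t)}}-\Pi(\xi)\right|\le\e
\]
fails has measure $o(T)$.
\end{theorem}

The proof is in Section~\ref{proof_shape}. Part (a) says that on the length scale $s$ one sees an undisturbed film, together with a point mass at the contact line holding all the displaced liquid. Part (b) resolves this point mass into a rim of width $(6s/\phi)^{1/2}$ and height $(3\phi s/8)^{1/2}$.

\section{Proof of Theorem~\ref{speed}}\label{proof_speed}

\subsection{Estimates for a single profile}
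For an admissible profile put
\[
u=h_x,\qquad w=hh_{xx},\qquad F=\tfrac12u^2-w,\qquad P=\int\frac{w^2}{h}\,dx ,
\]
with $w=0$ where $h=0$. The capillary force $F$ is constant on a parabola, and equals $\psi^2/2$ if the parabola has contact angle $\psi$. Also put
\[
G=\tfrac13u^3-uw,\qquad \ell(h)=\log(1+h/\lambda).
\]

\begin{lemma}\label{force}
The functions $F$ and $G$ are locally absolutely continuous on $[s,\infty)$, and tend to zero at infinity. We have $F(s)=\theta^2/2$, $G(s)=\theta^3/3$, and
\begin{equation}\label{FG}
D(A)=\int_A(h+\lambda)F_x^2\,dx,\qquad uF_x=G_x+\frac{w^2}{h}.
\end{equation}
In particular $\int uF_x\,dx=P-\theta^3/3$.
\end{lemma}

\begin{proof}
On $\{h>0\}$ we have $F_x=-hh_{xxx}$. This gives (\ref{FG}) there, and shows $F_x\in L^2$. Hence $w$ has a limit at each finite endpoint $x_0$ of a component of $\{h>0\}$. The limit is zero, since otherwise $|h_{xx}|\ge c/|x-x_0|$ with a fixed sign, and $u$ would be unbounded.

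Thus $F$ and $G$ take the stated values at $s$, and tend to zero at all other finite endpoints. They tend to zero at infinity because $h-1\in H^3$ there. Integrating (\ref{FG}) over the components and summing shows $P<\infty$. So $F$ and $G$ have locally integrable derivatives on $\{h>0\}$ and vanish at the zeros of $h$ in $(s,\infty)$, which gives absolute continuity.
\end{proof}

Define $\Theta=(2\max F)^{1/2}$, so that $\Theta\ge\theta$. The next lemma contains a Lipschitz bound of the type found in \cite{DM}.

\begin{lemma}\label{arch}
(a) Suppose $F\ge\psi^2/2$ on an interval $I$, with $\psi>0$. Then $u$ can cross zero only downward in $I$, and
\[
|I|\le\frac C\psi\max_Ih,\qquad
(\osc_IF)^2\le\frac C\psi\big(1+\osc_I\ell(h)\big)D(I).
\]

(b) $|u|\le\Theta$, and $\Theta^5\le C\big(1+\ell(\max h)\big)D$.

(c) If $u(x)\le0$ then $F_+(x)^{5/2}\le C\big(1+\ell(h(x))\big)D$.
\end{lemma}

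\begin{proof}
(a) We have $h>0$ inside $I$, and $hu_x=\frac12u^2-F\le-\frac38\psi^2$ wherever $|u|\le\psi/2$. So $I$ splits into at most three consecutive intervals, on which $u>\psi/2$, $|u|\le\psi/2$ and $u<-\psi/2$. On the middle one $\int dx/h\le8/(3\psi)$. On the other two $dx\le2|dh|/\psi$. These facts bound $|I|$ and $\int_Idx/(h+\lambda)$. Now apply Cauchy--Schwarz to $\int_I|F_x|\,dx$.

(b) Where $|u|$ is largest we have $w=0$, and so $u^2=2F$. For the second claim, start at the maximum of $F$, move right until $F$ has halved, and apply (a).

(c) Do the same starting at $x$. By (a), $h$ decreases along the way.
\end{proof}

\begin{lemma}\label{crest}
Consider a sequence of admissible profiles and points $x_1$ along which
\[
h(x_1)\to\infty,\qquad F(x_1)\to\frac{\psi^2}2,\qquad
D\Big(1+\log\frac{\max h}{h(x_1)}\Big)\to0 ,
\]
where $\psi>0$. Let $I$ be the component of $\{F>\psi^2/4\}$ containing $x_1$, and let $H=\max_Ih$ be attained at $x_*$. Then
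\[
H^{-1}h(x_*+H\xi)\to1-\psi^2\xi^2/4\qquad\text{in } C^2_{\rm loc}(-2/\psi,2/\psi).
\]
The endpoints of $I$ are $x_*\pm(2/\psi+o(1))H$, and
\[
\int_Ih\,dx\sim\frac{8H^2}{3\psi},\qquad \liminf P\ge\frac23\psi^3 .
\]
\end{lemma}

\begin{proof}
Fix $\e\in(0,1)$. By Lemma~\ref{arch}(a), the set $I\cap\{h\ge\e h(x_1)\}$ is an interval on which $F\to\psi^2/2$ uniformly. This interval therefore does not reach the ends of $I$, and $u(x_*)=0$. The rescaled function $f(\xi)=H^{-1}h(x_*+H\xi)$ solves
\[
ff''=\tfrac12(f')^2-\tfrac12\psi^2+o(1),\qquad f(0)=1,\quad f'(0)=0,
\]
for as long as $f\ge\e$. Continuous dependence gives the convergence. The part of $I$ where $h\le\e H$ has length at most $C\e H/\psi$, which locates the endpoints and gives the area. Finally $P$ is scale invariant, and equals $\frac23\psi^3$ for the limiting parabola.
\end{proof}

\subsection{Balance laws and first bounds}
From now on $h$ is a weak solution. The energy inequality gives a constant $R$ with $s(t)>-R$ for all $t$. Introduce the mass coordinate, its inverse, and the fluid velocity:
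\begin{gather*}
\Psi(x,t)=\int_{-\infty}^xh\,dx',\qquad X(\mu,t)=\min\{x:\Psi(x,t)\ge\mu\},\\
V=J/h=-(h+\lambda)F_x .
\end{gather*}
We regard functions of $x$ also as functions of $\mu=\Psi$ or of $\sigma=\log\Psi$. Then
\begin{equation}\label{DV}
D=\int\frac{V^2}{h(h+\lambda)}\,d\mu=\int\frac{V^2}{\hat z}\,d\sigma,
\qquad\text{where } \hat z=\frac{h(h+\lambda)}{\Psi}.
\end{equation}

The equation says $\Psi_t=-J$, and $J$ is square integrable over bounded time intervals. Given $\zeta\in C_c(0,\infty)$, apply the chain rule to $\int_\Psi^\infty\zeta\,d\mu$ and integrate over $x>-R$. This gives $\frac d{dt}\int\zeta X\,d\mu=\int\zeta V\,d\mu$. Hence
\begin{equation}\label{XV}
X(\cdot,t)-X(\cdot,0)=\int_0^tV\,dt'\qquad\text{in } L^2(d\mu).
\end{equation}

Next take the entropy of \cite{DM},
\[
g(h)=\ell(h)+\frac h\lambda\log\Big(1+\frac\lambda h\Big),
\qquad g''=-\frac1{h(h+\lambda)},\qquad g-hg'=\ell .
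\]
It satisfies
\begin{equation}\label{local}
g(h)_t+\big(g'(h)J\big)_x=uF_x .
\end{equation}
Indeed $h-h_0\in L^2H^1$ and $h_t\in L^2H^{-1}$, so the chain rule applies to $g(h+\e)$. One can let $\e\to0$ because $|g''(h+\e)J|\le|F_x|$ and $|g'(h+\e)J|\le(h+\lambda)|F_x|$. The same argument for the nonnegative convex function $\eta(h)=g(1)+g'(1)(h-1)-g(h)$, combined with Lemma~\ref{force}, yields
\begin{equation}\label{entropy}
\int_{-R}^\infty\eta(h(x,t))\,dx+\int_0^tP\,dt'
=\int_{-R}^\infty\eta(h_0)\,dx+\frac{\theta^3}3\,t .
\end{equation}

Since $\eta\ge c$ for $h\le1/2$ and $\eta\ge ch$ for $h\ge2$, both $s(t)$ and $\int_{\{h\ge2\}}h\,dx$ are at most $C(1+t)$. Likewise, for $-R\le x<x'$,
\begin{equation}\label{mass}
\tfrac12(x'-x)-C(1+t)\le\int_x^{x'}h\le2(x'-x)+C(1+t).
\end{equation}
In particular $X(\mu,t)\le2\mu+C(1+t)$.

Take $T$ large, and write
\[
L=\log T,\qquad \Delta=\sqrt L,\qquad S=L-2\Delta,\qquad \av f=\frac1T\int_0^Tf\,dt .
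\]
For $t\le T$ the energy inequality gives $\int u^2\,dx\le CT$. Integrating $(h^{3/2})_x$ and $(h^2)_x$ over $\{h\ge2\}$, and using Lemma~\ref{arch}(b), we obtain
\begin{equation}\label{height}
\max h\le CT,\qquad \max h^2\le C\Theta T,\qquad \Theta^5\le CLD .
\end{equation}

Define
\[
z=\frac{h^2}{\Psi},\qquad y=2u-z,\qquad k=zy=hz_x .
\]
On a straight wedge issuing from the contact line, $z$ is twice the slope and $y=k=w=0$. In general $z(s)=2\theta$ and $0\le z\le2\Theta$, because $(h^2)_\mu=2u$. Also $d\sigma=z\,dx/h$, and
\begin{equation}\label{zhat}
\hat z\le z+C\Theta e^{-\sigma/2}\qquad\text{for }\sigma\ge0 .
\end{equation}
By (\ref{DV}) and Cauchy--Schwarz,
\begin{equation}\label{Vint}
\int_{\sigma_1}^{\sigma_2}|V|\,d\sigma\le C\sqrt{\Theta D(\sigma_2-\sigma_1)}
\qquad\text{for } 0\le\sigma_1<\sigma_2 .
\end{equation}
Integrate (\ref{XV}) over $0<\sigma<L/2$. Since $X\ge s$, the bounds (\ref{height}) and (\ref{Vint}) give $Ls(T)/T\le C\av{LD}^{3/5}+C$. The energy inequality gives $\av{LD}\le\frac12\theta^2Ls(T)/T+CL/T$. Combining these two, and recalling (\ref{entropy}), we find
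\begin{equation}\label{apriori}
\av D\le\frac CL,\qquad \av{\Theta^5}\le C,\qquad
\av{\int_0^L|V|\,d\sigma}\le C,\qquad \av P\le\frac{\theta^3}3+\frac CT .
\end{equation}

\subsection{A Liapunov functional for the rear of the rim}
Put
\[
B=\frac{z^3}{12}+\frac{zk}4-zw=z\Big(F-\frac{u^2}2+\frac{zu}2-\frac{z^2}6\Big).
\]
Then $B(s)=\frac23\theta^3$, and $B\le zF\le\frac12z\Theta^2\le\Theta^3$. From $hu_x=w$, $hz_x=k$ and $hw_x=uw-hF_x$ one computes
\begin{equation}\label{Bid}
zF_x=B_x+\frac{3wk-k^2}{2h}.
\end{equation}
As in Lemma~\ref{force}, this identity can be integrated across the zeros of $h$ in $(s,\infty)$, where $B$ vanishes.

The left side of (\ref{Bid}) is essentially a velocity, since $V\,d\sigma=-\hat zF_x\,dx$. More precisely, if $|\chi(\sigma)|\le1$ and $\chi$ vanishes for large $\sigma$, then
\begin{equation}\label{link}
\Big|\int_0^\infty\chi V\,d\sigma+\int\chi zF_x\,dx\Big|
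\le\int_{\Psi<1}z|F_x|\,dx+\lambda\int_{\Psi>1}\frac h\Psi|F_x|\,dx\le C\Theta\sqrt D .
\end{equation}
The last step uses Cauchy--Schwarz, with $z^2\,dx=z^{3/2}\mu^{-1/2}d\mu$ in the first integral and $h\Psi^{-2}dx=\mu^{-2}d\mu$ in the second.

We measure the deviation from a wedge by
\[
\RR=\int_{\sigma<S}\frac{w^2+k^2}{h}\,dx=\int_{-\infty}^S\frac{w^2+k^2}{z}\,d\sigma .
\]
Write $\RR^*$ for the same integral over $\sigma<L$. Integrate (\ref{Bid}) from $s+\e$ to the point where $\sigma=L$, use $k^2-3wk\ge\frac12k^2-\frac92w^2$, and let $\e\to0$. Together with (\ref{link}) and (\ref{apriori}) this gives
\[
\RR^*\le C\Big(P+\Theta^3+\Theta\sqrt D+\int_0^L|V|\,d\sigma\Big),\qquad \av{\RR^*}\le C .
\]
The next lemma shows that $\RR$ is in fact small, and that the rear of the rim moves as one body.

\begin{lemma}\label{rear}
We have $\av\RR\le C/\Delta$, and for every $t\le T$,
\begin{equation}\label{together}
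\int_0^S\big[X(e^S,t)-X(e^\sigma,t)\big]\,d\sigma\le CT/\Delta .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi(\sigma)$ equal $1$ for $\sigma\le S$ and $0$ for $\sigma\ge S+\Delta$, and be linear in between. Define
\[
\LL(t)=2\int\chi\,g(h)\,dx+\int_0^\infty(\sigma\chi)'\,X(e^\sigma,t)\,d\sigma .
\]
Testing (\ref{local}) with $\chi(\log\Psi)$, and using $\Psi_t=-J$, gives
\[
\frac d{dt}\int\chi\,g(h)\,dx=\int\chi uF_x\,dx-\int\chi'\ell(h)V\,d\sigma .
\]
Now $2\ell(h)-\sigma=\log(\tilde z/\lambda^2)$ with $\tilde z=(h+\lambda)^2/\Psi$. For $\sigma\ge0$ we have $\hat z\le\tilde z\le C\Theta$, and hence $\hat z\,(2\ell-\sigma)^2\le C\Theta^2$. By (\ref{DV}), then, $\int|\chi'(2\ell-\sigma)V|\,d\sigma\le C\Theta\sqrt D$. Using (\ref{XV}) and (\ref{link}) we conclude
\[
\LL'=\int\chi\,yF_x\,dx+O(\Theta\sqrt D).
\]

The identities (\ref{FG}) and (\ref{Bid}) combine to give
\[
yF_x=K_x+\frac{4w^2-3wk+k^2}{2h},\qquad K=2G-B=\frac{ky}4+\frac{y^3}{12}-wy .
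\]
The quadratic form here is positive definite, and $K(s)=0$. The remaining term is $\int\chi K_x\,dx=\Delta^{-1}\int_S^{S+\Delta}K\,d\sigma$. It is controlled by the identity
\[
\frac{Kz}h=\frac{(zy^2)_x}{12}+\frac{5k^2-16wk}{12h}.
\]
Thus
\begin{equation}\label{Lprime}
\LL'\ge c\,\RR-C\Delta^{-1}(\RR^*+\Theta^3)-C\Theta\sqrt D .
\end{equation}
By (\ref{apriori}), the last two terms have integral $O(T/\Delta)$ over $[0,T]$.

It remains to bound $\LL$ itself. The mass on the support of $\chi$ is $Te^{-\Delta}$, and it occupies a length at most $CT$. By concavity $g(h)\le g(1/T)+g'(1/T)h\le CL(h+1/T)$. So the first term of $\LL$ lies between $0$ and $CLTe^{-\Delta}$. At $t=0$ the second term is at least $-CLTe^{-\Delta}$. At time $t$ it equals $-\int_0^\infty\sigma\chi\,d_\sigma X$. Since $X$ is increasing, this is at most minus the left side of (\ref{together}). Integrating (\ref{Lprime}) over $[0,t]$ now proves both claims.
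\end{proof}

\subsection{The Cox--Voinov relation at the rear}
By (\ref{XV}), (\ref{apriori}) and (\ref{together}), the quantity $LX(e^S,T)/T$ is bounded. Given any sequence $T\to\infty$, pass to a subsequence along which
\[
\frac{3L}{2T}\,X(e^S,T)\to\kappa,\qquad \frac{3L}{2T}\,s(T)\to\kappa_0 .
\]
Then $0\le\kappa_0\le\kappa$, and our goal is to show $\kappa_0=\kappa=\theta^3/2$.

From (\ref{XV}) and (\ref{together}),
\begin{equation}\label{meanV}
\int_0^S\Big|\av V-\frac{2\kappa}{3L}\Big|\,d\sigma\to0 .
\end{equation}
Integrating (\ref{Bid}) and using (\ref{link}) gives, for every $\sigma\le S$,
\begin{equation}\label{BV}
B(\sigma)=\frac23\theta^3-\int_0^{\sigma_+}V\,d\sigma'+O(\RR+\Theta\sqrt D).
\end{equation}
The error term has mean $O(1/\Delta)$. Next, on any unit interval $U\subset[0,S]$,
\begin{equation}\label{Bz}
\av{\int_U\Big|B-\frac{z^3}{12}\Big|\,d\sigma}\le C\av{\Theta^{3/2}\RR^{1/2}}\le C\Delta^{-1/2}.
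\end{equation}
Therefore, uniformly in $U$,
\begin{equation}\label{voinov}
\int_U\big|\av{(z/2)^3}-\beta(\sigma/L)^3\big|\,d\sigma\to0,
\qquad\text{where }\beta(r)=(\theta^3-\kappa r)^{1/3}.
\end{equation}
This is the Cox--Voinov relation in time-averaged form. It implies $\kappa\le\theta^3$.

\begin{lemma}\label{lower}
We have $\kappa\ge\theta^3/2$. Furthermore, the set $A=\{0<\sigma<S,\ u>0\}$ satisfies
\[
\liminf L\av{D(A)}\ge\frac\kappa3\big(\theta^2-\beta(1)^2\big).
\]
\end{lemma}

\begin{proof}
We claim that $\av{\int_{S-1}^S(z^3/12-P)_+\,d\sigma}\to0$. Suppose not. Recall $z\le2\Theta$ and $\av{\Theta^5}\le C$. So for some $\e>0$, and along a subsequence, the set of pairs $(t/T,\sigma)\in[0,1]\times[S-1,S]$ at which
\[
\Theta\le1/\e\qquad\text{and}\qquad z^3/12\ge P+\e
\]
has measure at least $\e$. The quantities $(w^2+k^2)/z$ and $\Delta D$ tend to zero in mean. Hence we can choose points of these sets along which they tend to zero and $z\to2\psi>0$.

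At the chosen points $w,y\to0$, so that $F\to\psi^2/2$. Also $h^2=ze^\sigma$, so that $\log(\max h/h)=O(\Delta)$ by (\ref{height}). Lemma~\ref{crest} gives $\liminf P\ge\frac23\psi^3=\lim z^3/12$, a contradiction. The claim, with (\ref{voinov}) and (\ref{apriori}), yields $\frac23(\theta^3-\kappa)\le\frac13\theta^3$. That is, $\kappa\ge\theta^3/2$.

Where $u\le0$ we have $|y|\ge z$, and so $z^3\le k^2/z$. Thus the integral of $z\,d\sigma$ over $\{0<\sigma<S,\ u\le0\}$ is at most $L^{2/3}\RR^{1/3}$. By (\ref{DV}), (\ref{zhat}) and (\ref{apriori}), the integral of $|V|\,d\sigma$ over that set has mean $o(1)$.

Let $\omega$ be continuous on $[0,1]$, and evaluate it at $r=\sigma/L$. Integrate the inequality $LV^2/\hat z\ge2\omega V-\omega^2\hat z/L$ over $A$, and use (\ref{meanV}) and (\ref{zhat}):
\begin{equation}\label{dual}
L\av{D(A)}\ge\frac{4\kappa}3\int_0^1\omega\,dr-\frac1L\int_0^S\omega^2\av z\,d\sigma-o(1).
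\end{equation}
By Jensen's inequality and (\ref{voinov}), the right side is at least $\int_0^1(\frac43\kappa\omega-2\beta\omega^2)\,dr-o(1)$. Take $\omega=\kappa/(3\beta+\e)$, and let $\e\to0$ after $T\to\infty$. The resulting lower bound is
\[
\frac29\kappa^2\int_0^1\frac{dr}\beta=\frac\kappa3\big(\theta^2-\beta(1)^2\big). \qedhere
\]
\end{proof}

\subsection{The front of the rim}
Ahead of the crest we have no wedge structure to rely on, so we work one height at a time. Consider heights $a=e^\alpha$ with
\[
\alpha\in\I=[\Delta,\ S/2-\Delta],\qquad |\I|\sim L/2 .
\]
Fix $\delta>0$, on which constants may now depend. Let $\M=[M,(1+\delta)M]$ with $e^S\le M\le T$, and let $b\in\R$. Write $Y(t)$ for the mean of $X(\mu,t)$ over $\mu\in\M$, and $Y_b(t)$ for the mean of $\max(X(\mu,t),b)$.

For almost every $(\alpha,t)$ the profile crosses the height $e^\alpha$ finitely often, and with nonzero slope. Define
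\[
V^-(\alpha,t)=\Big(\sum_{h=e^\alpha,\ u<0,\ \Psi\ge M}V^2\Big)^{1/2},\qquad
V^+(\alpha,t)=\Big(\sum_{h=e^\alpha,\ u>0,\ x>b}V^2\Big)^{1/2}.
\]

\begin{lemma}\label{track}
Let $0\le t_1<t_2\le T$. For almost every $\alpha\in\I$,
\begin{align*}
|Y(t_2)-Y(t_1)|&\le\int_{t_1}^{t_2}V^-(\alpha,t)\,dt+CTe^{-\Delta},\\
|Y_b(t_2)-Y_b(t_1)|&\le\int_{t_1}^{t_2}V^+(\alpha,t)\,dt+CTe^{-\Delta}.
\end{align*}
\end{lemma}

\begin{proof}
For $\nu\in\M$ put
\[
N(\alpha,\nu,t)=\min_{x\ge X(\nu,t)}\Big(x-\frac{\Psi(x,t)}a\Big)
=\min_{\mu\ge\nu}\Big(X(\mu,t)-\frac\mu a\Big).
\]
By (\ref{mass}) the minimum is attained, and $|N-X(\nu,t)|\le CT/a$. Either the minimizer is the endpoint, and $h\le a$ there, or else it satisfies $h=a$ and $u\le0$.

Take a bounded probability density $\omega$ on $\I$. Let $\N(t)$ be the mean of $N$ over $\nu\in\M$ and with respect to $\omega\,d\alpha$. Use the minimizing $\mu$ at time $t$ as a competitor at time $t'$. This gives, for almost every $t$ and all $t'$,
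\begin{equation}\label{envelope}
\N(t')-\N(t)\le\|X(\cdot,t')-X(\cdot,t)\|_t ,
\end{equation}
where the seminorm on the right is
\[
\|f\|_t=\int_\I\bigg[\Big(\sum_{h=e^\alpha,\ u<0,\ \Psi\ge M}f(\Psi)^2\Big)^{1/2}
+\frac1{|\M|}\int_{\M\cap\{h\le e^\alpha\}}|f|\,d\mu\bigg]\omega\,d\alpha .
\]
Since $d\alpha=|u|\,d\mu/h^2$, we have $\|f\|_t\le C_\omega\sqrt\Theta\,\|f\|_{L^2(d\mu)}$.

Put $t'=t\pm\e$ in (\ref{envelope}), divide by $\e$, and integrate over $t_1+\e<t<t_2-\e$. By (\ref{XV}) the difference quotients of $X$ converge to $\pm V$ in $L^2(d\mu\,dt)$. Also $Y$ is continuous, and $|\N-Y|\le CTe^{-\Delta}$. Letting $\e\to0$ gives
\[
|Y(t_2)-Y(t_1)|\le\int_{t_1}^{t_2}\|V\|_t\,dt+CTe^{-\Delta}.
\]
By (\ref{DV}) and the bound $a/\sqrt M\le e^{-\Delta}$, the second term in $\|V\|_t$ is at most $Ce^{-\Delta}\sqrt D$. Since $\omega$ was arbitrary, the first claim follows.

For the second claim, take $N$ to be the larger of $b$ and
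\[
\max_{x\le X(\nu,t)}\Big(x-\frac{\Psi(x,t)}a\Big)=\max_{\mu\le\nu}\Big(X(\mu,t)-\frac\mu a\Big).
\]
It differs from $\max(X(\nu,t),b)$ by at most $\nu/a$. If $N=b$ at time $t$, then $N$ is no smaller at time $t'$. If $N>b$, then the maximizer has $x>b$. It is either the endpoint, with $h\le a$, or else has $h=a$ and $u\ge0$. So $\N(t)-\N(t')$ is bounded as in (\ref{envelope}), with the sum now taken over the points that define $V^+$. The rest of the proof is unchanged.
\end{proof}

A steep front could move cheaply. The next lemma uses the fact that the front can be steep only to the extent that viscous forces at lower heights have bent it.

\begin{lemma}\label{front}
Fix $\tau>0$. Suppose $[t_1,t_2]\subset[0,T]$ has length $\tau T$, and
\[
Y(t_2)-Y(t_1)\ge\big(\tfrac23\kappa+o(1)\big)\tau T/L .
\]
Then
\[
\liminf\frac LT\int_{t_1}^{t_2}D(\{u<0,\ \Psi\ge M\})\,dt\ge\frac\tau3\,\kappa^{5/3}.
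\]
\end{lemma}

\begin{proof}
In this proof $\av\cdot$ is the mean over $[t_1,t_2]$, and constants may depend on $\tau$. Sums run over the points that define $V^-(\alpha,t)$. By Lemma~\ref{track}, there are numbers $v>0$ with $Lv\to\frac23\kappa$ such that $\av{V^-}\ge v$ almost everywhere on $\I$. Put
\[
Q(\alpha,t)=\int_\Delta^\alpha V^-\,d\alpha',\qquad \Phi=(2F_+)^{1/2},
\]
and fix $\gamma>0$.

Start from a point of the sum at which $\Phi>\gamma$, and move right until $\Phi=\gamma$ or $h=e^\Delta$. By Lemma~\ref{arch}(a), $u<0$ along this path. So each point passed belongs to the sum at its own height. On the path,
\[
|(\Phi^3)_x|\le3\Phi|V|/h\qquad\text{and}\qquad\Phi\le|u|+2|w|/\gamma ,
\]
the latter because $\Phi^2-u^2=-2w$. Integrate, and apply Lemma~\ref{arch}(c) if the path ends at height $e^\Delta$. We find that $\Phi\le q$ at every point of the sum, where
\[
q^3=3Q+\gamma^3+C(\Delta D)^{3/5}+C\gamma^{-1}\sqrt{PD}.
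\]
The last two terms have mean $o(1)$, by (\ref{apriori}). So for large $T$, Jensen's inequality gives
\[
\av q\le p(\alpha):=\big(3\av Q+2\gamma^3\big)^{1/3}.
\]

To pass from $\Phi$ to the slope, let $e(\alpha,t)^3=\sum(|u|-\Phi)_+^3$. Then $|u|\le q+e$ at every point of the sum. Since $(|u|-\Phi)_+^3|u|\le(u^2-\Phi^2)_+^2\le4w^2$, we have $\int_\I e^3\,d\alpha\le4P$. Hence $\int_\I\av e\,d\alpha\le CL^{2/3}$.

Now
\[
\sum\frac{V^2}{|u|}\ge\frac{(V^-)^2}{q+e}\ge\frac{2v}pV^--\frac{v^2}{p^2}(q+e).
\]
Take the mean in time, and use $\av{V^-}\ge v$ and $(p^2)'=2\av{V^-}/p$. The result is
\[
\av{\sum\frac{V^2}{|u|}}\ge\frac v2(p^2)'-\frac{v^2}{\gamma^2}\av e .
\]
Integrate over $\I$. By the coarea formula, the left side becomes at most $1+\lambda e^{-\Delta}$ times $\av{D(\{u<0,\ \Psi\ge M\})}$. At the top of $\I$ we have $p^3\ge3v|\I|\to\kappa$, and at the bottom $p^3=2\gamma^3$. Thus
\[
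\liminf L\av{D(\{u<0,\ \Psi\ge M\})}\ge\frac\kappa3\big(\kappa^{2/3}-2^{2/3}\gamma^2\big).
\]
Let $\gamma\to0$.
\end{proof}

\subsection{The energy budget}
Apply Lemma~\ref{front} on $[0,T]$ with $\M=[e^S,2e^S]$. Its hypothesis holds because $Y(T)\ge X(e^S,T)$ and $Y(0)=o(T/L)$. The sets $A$ and $\{u<0\}$ are disjoint, so Lemmas~\ref{lower} and \ref{front} and the energy inequality give
\[
\frac\kappa3\Big(\theta^2-(\theta^3-\kappa)^{2/3}+\kappa^{2/3}\Big)
\le\liminf L\av D\le\limsup L\av D\le\frac{\kappa_0}3\theta^2\le\frac\kappa3\theta^2 .
\]
But $\kappa\ge\theta^3/2$, and so the left side is at least $\kappa\theta^2/3$. Equality must hold throughout, which means $\kappa_0=\kappa=\theta^3/2=\phi^3$.

The sequence $T\to\infty$ was arbitrary. Hence
\begin{equation}\label{law}
X(e^S,T)\sim s(T)\sim\frac{\theta^3T}{3L},
\end{equation}
and
\begin{equation}\label{budget}
L\av D\to\frac\kappa3\theta^2,\quad
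L\av{D(A)}\to\frac\kappa3(\theta^2-\phi^2),\quad
L\av{D(\{u<0\})}\to\frac\kappa3\phi^2 .
\end{equation}
This proves Theorem~\ref{speed}. \qed

\section{Proofs of Theorem~\ref{shape} and Proposition~\ref{existence}}

\subsection{Proof of Theorem~\ref{shape}}\label{proof_shape}
We keep the notation of Section~\ref{proof_speed}, now with $\kappa=\phi^3$. The point is that by (\ref{budget}), almost no energy is left for moving anything other than the rim.

(a) Put $b=\sup_{t\le T}X(e^S,t)$. By (\ref{together}),
\[
X(e^S,t)\le X(e^{S/2},t)+o(T/L)\qquad\text{uniformly for } t\le T .
\]
For $t\le T^{2/3}$ the right side is $o(T/L)$, by (\ref{mass}). For larger $t$ we have $S/2\le\log t-2\sqrt{\log t}$, so that (\ref{law}) can be applied at time $t$. It follows that $b\sim s(T)$.

The set $\{u>0,\ x>b\}$ is disjoint from $A$ and from $\{u<0\}$. So its dissipation $D^+$ satisfies $\av{D^+}=o(1/L)$, by (\ref{budget}). Since $\int_\I(V^+)^2\,d\alpha\le C\Theta D^+$,
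\[
\frac1{|\I|}\int_\I\av{V^+}d\alpha\le C\big(\av\Theta\av{D^+}/L\big)^{1/2}=o(1/L).
\]
Lemma~\ref{track} with $M=\rho s(T)$ now gives $Y_b(T)=Y_b(0)+o(s(T))$, for all fixed $\rho,\delta>0$. We also know $X(\mu,0)\sim\mu$ as $\mu\to\infty$, and $X(\mu,T)\ge s(T)\sim b$. Letting $\delta\to0$ and using the monotonicity of $X$, we obtain
\begin{equation}\label{macro}
X(\rho s(T),T)\sim\max(\rho,1)\,s(T)\qquad\text{for each }\rho>0 .
\end{equation}
Inverting this relation proves (a).

(b) We show first that the rear has the Cox--Voinov profile at most times, and not merely on average. Put $\omega=\kappa/(3\beta)$ in (\ref{dual}) and use (\ref{budget}). This gives
\[
\liminf\frac1L\int_0^S\beta^{-2}\av{z/2}\,d\sigma\ge\int_0^1\frac{dr}\beta .
\]
Divide the identity
\[
(z/2-\beta)^2(z/2+2\beta)=(z/2)^3-3\beta^2(z/2)+2\beta^3
\]
by $\beta^4$, and take the mean over $0<t<T$ and $0<\sigma<S$. By (\ref{voinov}) and the last inequality, the result tends to zero. Hence $|z/2-\beta|^3\to0$ in mean, and so $B-\frac23\beta^3\to0$ in mean, by (\ref{Bz}). When $LD$ is bounded and $\RR$ is small, (\ref{BV}) and (\ref{Vint}) show that $B$ is uniformly close to an equicontinuous function of $\sigma_+/L$. Since $\av{LD}\le C$ and $\av\RR\to0$, we deduce
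\begin{equation}\label{uniformB}
\sup_{\sigma\le S}\big|B-\tfrac23\beta(\sigma_+/L)^3\big|\to0
\end{equation}
in measure with respect to $dt/T$.

Next we locate the dissipation at the front. Fix $n$ and put $t_i=iT/n$. Apply Lemma~\ref{front} on $[0,t_2]$ with $M=e^S$. For $2\le i<n$, apply it on $[t_i,t_{i+1}]$ with
\[
\M=\big[(i-1)s(T)/n,\ is(T)/n\big].
\]
The hypothesis holds by (\ref{macro}), because $s(t)=(t/T+o(1))s(T)$ uniformly for $t\le T$. The resulting lower bounds, together with $D(A)$, account for all the dissipation in (\ref{budget}). So the set $\{e^S\le\Psi\le s(t)-3s(T)/n\}$ has mean dissipation $o(1/L)$. Letting $n$ grow slowly with $T$, we obtain $\e_T\to0$ for which
\begin{equation}\label{quiet}
L\,D\big(\{e^S\le\Psi\le s(t)-\e_Ts(T)\}\big)\to0\qquad\text{in measure.}
\end{equation}

It now suffices to prove convergence to $\Pi$ along each sequence of pairs $(t,T)$ on which $T/t$ and $LD$ are bounded, $\RR\to0$, and the limits (\ref{uniformB}) and (\ref{quiet}) hold. Constants may depend on the sequence. Note $\Theta$ is bounded, by (\ref{height}). Write $s=s(t)$ and $x_1=X(e^S,t)$.

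Since $B\le\frac12z\Theta^2$, we see from (\ref{uniformB}) that $z\ge c$ on $[s,x_1]$. Hence
\[
x_1-s=\int_0^{e^S}(z\mu)^{-1/2}\,d\mu\le Ce^{S/2}=o(\sqrt s).
\]
Because $\RR\to0$, there are points with $S-1\le\sigma\le S$ at which $w,k\to0$. At these points $z\to2\phi$ by (\ref{uniformB}), and so $F\to\phi^2/2$. On that range of $\sigma$ we have $\int dx/h\le C$, and $D\to0$. Therefore $F(x_1)\to\phi^2/2$ too.

Lemma~\ref{crest} now applies with $\psi=\phi$, since $\max h\le C\sqrt T$ and $h(x_1)\ge ce^{S/2}$. Let $I$ and $H$ be as in that lemma. By Lemma~\ref{arch}(a), a drop of $F$ from $F(x_1)$ to $\phi^2/4$ costs dissipation at least $c/L$. So by (\ref{quiet}), the interval $I$ contains all points with $e^S\le\Psi\le s-\e_Ts(T)$. Thus $\int_Ih\,dx\ge(1-o(1))s$.

On the other hand $|I|=O(\sqrt T)=o(s)$. By part (a), the whole mass within distance $o(s)$ of the contact line is at most $(1+o(1))s$. Hence $H^2\sim3\phi s/8$, and the mass in $[s,s+\xi_0\sqrt s]\setminus I$ is $o(s)$. The left end of $I$ lies in $[s,x_1]$. So Lemma~\ref{crest} shows that the rescaled profile tends to $\Pi$ in $L^1(0,\xi_0)$. Its slope is bounded by $\Theta$, and therefore the convergence is uniform. \qed

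\subsection{Proof of Proposition~\ref{existence}}\label{proof_existence}
We use a variational time discretization, as Otto did in \cite{Ot}, and keep the approximations positive with a repulsive potential, as in \cite{BGW}.

\emph{Approximate solutions.} Take a large integer $j$ and put $\e=j^{-4}$. We work on the interval $s<x<j$, with $h(s)=1/j$. The initial profile is $h_0+1/j$ on $[0,j]$, and we call its mass $m$. In the mass coordinate, with $h=1/X_\mu$ and $q=\frac23h^{3/2}$, the regularized energy is
\[
\E_j=\int_s^j\Big(\frac{h_x^2}2+\frac\e{h^2}\Big)dx-\frac{\theta^2}2s
=\int_0^m\Big(\frac{q_\mu^2}2+\frac\e{h^3}\Big)d\mu-\frac{\theta^2}2X(0).
\]
Here $X\in H^2(0,m)$, with $X_\mu>0$, $X_\mu(0)=j$ and $X(m)=j$.

On a sublevel set of $\E_j$, the function $q$ is bounded in $C^{1/2}$ and $\int q^{-2}d\mu$ is bounded. So $h$ is bounded above and away from zero. On the convex hull of such a set, the second variation in a direction $f$ is at least
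\[
c_j\|f_{\mu\mu}\|_2^2-C_j\|f_\mu\|_\infty^2\ge-C_j'\|f\|_2^2 .
\]
Given $X^i$ and a time step $\tau$, let $X^{i+1}$ minimize
\[
\E_j(X)+\frac1{2\tau}\int_0^m\frac{(X-X^i)^2}{h^i(h^i+\lambda)}\,d\mu .
\]
The Euler--Lagrange equation is $(X^{i+1}-X^i)/\tau=-h^i(h^i+\lambda)(F_j)_\mu$, with the natural boundary condition $F_j=\theta^2/2$ at $\mu=0$. Here
\[
F_j=-h^{5/2}q_{\mu\mu}-3\e h^{-2}=\tfrac12h_x^2-hh_{xx}-3\e h^{-2}.
\]

Minimality and this equation bound the time interpolants in $H^1L^2\cap L^\infty H^2$, and also in $L^2H^4$ after the first step. So a subsequence converges as $\tau\to0$ to a global solution $h_j$ of $X_t=-h(h+\lambda)(F_j)_\mu$, with the same boundary conditions. The lower bound on the second variation gives the discrete energy inequality with error $O(\tau)$. In the limit,
\begin{equation}\label{approx}
\E_j(t)+\int_0^tD_j\,dt'\le\E_j(0),\qquad D_j=\int(h_j+\lambda)(F_j)_x^2\,dx .
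\end{equation}
Also $\E_j(0)\to\E(0)$. Extend $h_j$ by zero to the left of its contact line $s_j$. It then solves the continuity equation on $x<j$, with flux
\[
J_j=(h_j^3+\lambda h_j^2)\big((h_j)_{xxx}-6\e h_j^{-4}(h_j)_x\big).
\]

\emph{Uniform bounds.} Fix $T$, on which constants may depend. Let $E_j=\int_{s_j}^j(h_j)_x^2\,dx$. For $\mu\le2$ we have $h_j^3\le C(1+E_j)$, and so
\[
s_j(t)\le\int_1^2X\,d\mu\le C+C\int_0^t(1+E_j)^{1/3}D_j^{1/2}\,dt' .
\]
By (\ref{approx}) the right side is at most $C(1+\sup_{[0,T]}s_j)^{5/6}$. Hence $s_j$, $E_j$ and $\int_0^TD_j\,dt$ are bounded.

Let $H$ be the maximum of $h_j$ for $t\le T$. Then
\[
\|\Psi_j(t)-\Psi_j(0)\|_2\le\int_0^T\|J_j\|_2\,dt'\le C(1+H)^{3/2}.
\]
If $H$ is large, then at some time $h_j(t)-h_j(0)\ge H/4$ on an interval of length $cH^2$. The left side is then at least $cH^4$. So $H$ is bounded.

\emph{The limit.} Apart from a jump of size $1/j$, the $h_j$ are uniformly H\"older continuous in $x$. The $\Psi_j$ are uniformly H\"older continuous in $t$, with values in $L^2$. So a subsequence of $h_j$ converges locally uniformly to a continuous function $h$. Since $\Psi(t)-\Psi(0)$ and its second derivative are bounded in $L^2(\R)$, the difference $h(t)-h_0$ is bounded in $H^1(\R)$.

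On compact subsets of $\{h>0\}$ the $h_j$ are bounded in $L^2H^3$, and so the weak limit of $J_j$ there is $(h^3+\lambda h^2)h_{xxx}$. On $\{h=0\}$ the weak limit is zero, because $J_j/h_j$ is bounded in $L^2$. This proves (ii). Property (iii) follows from (\ref{approx}) by lower semicontinuity, since $\limsup s_j(t)\le s(t)$.

\emph{The contact angles.} By Fatou's lemma, for almost every $t$ there is a subsequence along which $D_j(t)$ is bounded. Then $(F_j)_x$ is bounded in $L^2$, and $F_j(s_j)=\theta^2/2$. So we may assume $s_j\to s_*$, and $F_j\to F_*$ locally uniformly, where $F_*$ is continuous on $[s_*,\infty)$ with $F_*(s_*)=\theta^2/2$. Observe that
\[
\big(\sqrt{h_j}\,\big)_{xx}=-\tfrac12h_j^{-3/2}\big(F_j+3\e h_j^{-2}\big).
\]
Hence $F_*=\frac12u^2-hh_{xx}$ on $\{h>0\}$. Also $\sqrt h$ is strictly concave, and so positive, on each open interval where $F_*>0$. Therefore $s_*=s(t)$, and $F_*\le0$ at every zero $x_0>s$ of $h$.

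Just to the right of $s$ we have $u>0$, by concavity. There $\frac d{dh}(u^2/2h)=-F_*/h^2$. Integrating and letting $h\to0$ shows $u^2/2\to F_*(s)$, so that $u(s)=\theta$.

Finally take a zero $x_0>s$ and a number $\gamma>0$. Choose $r$ so that $F_*\le\gamma^2$ on $[x_0-3r,x_0+3r]\subset(s,\infty)$. Suppose $h(x)>0$ and $|u(x)|\ge2\gamma$, with $|x-x_0|<r$. Moving uphill from $x$ we have
\[
\frac{d\log|u|}{d\log h}=\frac12-\frac{F_*}{u^2}\ge\frac14 .
\]
After a distance $r$ the height exceeds $2\gamma r$. After a distance $2r$ it exceeds $2\gamma r\,(2\gamma r/h(x))^{1/4}$. Since $h$ is bounded, this is impossible for $x$ close to $x_0$. Thus $u\to0$ at $x_0$. So $h\in C^1[s,\infty)$, and $h(\cdot,t)$ is admissible. \qed

\section{Conclusions and Future Directions}

The two questions of the Introduction have the answers that matched asymptotics predicted.
\begin{itemize}
\item {\sc Speed:} the contact line covers a distance $(1+o(1))\theta^3t/(3\log t)$, whatever the slip length and the initial profile.
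\item {\sc Shape:} the displaced liquid gathers in one parabolic rim. The cube of its apparent angle is half the cube of the equilibrium angle.
\end{itemize}
The proofs use only the equation, the contact angle condition and the energy inequality. They do not require uniqueness or positivity of solutions, and we have proved neither.

\subsection*{Future directions.}
Our results are at leading order. The formal expansion in \cite{SE} suggests a relative correction of order $\log\log t/\log t$. Capturing it would require control of the dimple that joins the rim to the flat film. Such control might also remove the exceptional times from Theorem~\ref{shape}(b). It would be needed, too, for models with a disjoining pressure, in which a ruptured dimple opens a new dry patch.

For the slip-dominated mobility $h^2$, the predicted law is $s\sim Ct^{2/3}$ \cite{FK,MWW}. The rim is then not a parabola, and our method does not identify the constant. It would also be worthwhile to treat a circular hole in a two dimensional film, for which we expect the radius to obey the law of Theorem~\ref{speed}.

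\end{document}
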